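\documentclass[a4paper,twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Differentiable almost-periodic actions on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every action of a finitely generated group on the real line without global fixed point is conjugate to an almost-periodic action, without almost fixed point, by bilipschitz homeomorphisms that are differentiable at every point. Differentiability holds along every leaf of the associated compact space, and one compact space serves for all the actions of the group. We also prove that every countable group of orientation preserving homeomorphisms of the line, the interval or the circle is conjugate to a group of everywhere differentiable bilipschitz homeomorphisms. In general the derivatives cannot be made approximately continuous.
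\end{abstract}

\section{Introduction}

The countable left-orderable groups are exactly the countable groups of increasing homeomorphisms of the real line. It is natural to ask how regular such a group can be made by a change of coordinate. Deroin, Kleptsyn and Navas showed that a countable group of homeomorphisms of the circle or the interval is conjugate to a group of bilipschitz homeomorphisms \cite[Th\'eor\`eme D]{DKN}. On the other hand, some finitely generated left-orderable groups have no faithful action of class $C^1$ on the line \cite{Navas}.

Deroin \cite{Deroin} proved that an action of a finitely generated group on the line without global fixed point is conjugate to an \textit{almost-periodic} action without \textit{almost fixed point}. The line then becomes a leaf of a compact space on which the group acts without global fixed point, by maps that are bilipschitz along the leaves. The harmonic coordinates of Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} lead to a canonical space of this kind, which represents all the actions up to semi-conjugacy; see \cite{BMRT,BGM}, and \cite{DH} for its application to lattices. To our knowledge, bilipschitz regularity, which gives a derivative almost everywhere, is the best that has been obtained for arbitrary groups. More is known under growth assumptions: class $C^1$ can be reached by a conjugacy for groups of polynomial growth \cite{Parkhe}, and on compact one-manifolds by a semi-conjugacy for groups of subexponential growth \cite{KMST}.

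Our main result is that in Deroin's theorem the action can be made \textit{differentiable at every point of every leaf}, with no further hypothesis on the group or on the action. The same proof gives differentiability everywhere in the theorem of Deroin, Kleptsyn and Navas. In particular, every countable left-orderable group acts faithfully on the line by differentiable homeomorphisms. The regularity cannot be pushed much further, since for some actions the derivatives cannot even be made approximately continuous.

To pass from ``almost everywhere'' to ``everywhere'' we borrow the fixed point argument by which Levin constructed a measure for which all sequences are random \cite{Levin}; see \cite{BMN} for the link between randomness and differentiability. Levin's measures have atoms \cite{DM}, so they cannot serve as coordinates. Most of our work consists in spreading the atoms of a measure continuously, while keeping differentiability at the points that are typical for the \textit{original} measure.

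\section{Almost-periodic representations}

We recall the definitions of \cite{Deroin}. All actions preserve the orientation, and $\mathrm{Homeo}^+(\R)$ carries the compact open topology. Let $\tau_t(x)=x+t$. A homeomorphism $f$ is \textit{almost-periodic} if the functions $\tau_{-t}\circ f\circ\tau_t$, $t\in\R$, form a relatively compact subset of $C^0(\R)$. We write $APR(G)$ for the space of representations of a countable group $G$ by almost-periodic homeomorphisms, with the product topology. The \textit{translation flow} is
\[ \Phi_t(\rho)(g)=\tau_t\circ\rho(g)\circ\tau_{-t}. \]
If $\mathcal G$ is a finite generating set of $G$, then $\rho$ has an \textit{almost fixed point} if
\[ \inf_{x\in\R}\ \max_{g\in\mathcal G}|\rho(g)(x)-x|=0. \]

Every compact $\Phi$-invariant set $X$ of representations is contained in $APR(G)$. The group acts on $X$ by $g\cdot\rho=\Phi_{-\rho(g)(0)}(\rho)$, and
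\[ g\cdot\Phi_{-t}(\rho)=\Phi_{-\rho(g)(t)}(\rho). \]
So the action on the $\Phi$-orbit of $\rho$, read in the time coordinate, is $\rho$ itself. These orbits are the leaves mentioned above.

We call $\rho$ \textit{differentiable} if every $\rho(g)$ is bilipschitz and has a derivative at every point of $\R$. This property does not pass to limits, so it is stronger to require it on the closure of the $\Phi$-orbit of $\rho$ than for $\rho$ alone.

\section{Differentiable actions without almost fixed points}

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group. There is a compact $\Phi$-invariant set $X\subset APR(G)$, whose elements are all differentiable and without almost fixed point, such that every action of $G$ on the real line without global fixed point is topologically conjugate to an element of $X$.
\end{theorem}

\begin{theorem}\label{t:countable}
Every action of a countable group on the real line is topologically conjugate to an almost-periodic action $\rho$ such that all the elements of $\overline{\Phi_\R(\rho)}$ are differentiable. Every action of a countable group on the circle, or on a compact interval, is topologically conjugate to an action by everywhere differentiable bilipschitz homeomorphisms.
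\end{theorem}

The proofs have two steps. The first is Proposition \ref{p:spread}, which produces coordinates that are good at most points; it is proved in Sections \ref{s:spread} and \ref{s:proof}. The second is the fixed point argument, which we give in this section.

We write $\mu(f)=\int f\,d\mu$ and $g^*\mu(I)=\mu(gI)$. Given $C_0\geq2$, let $\mathcal M$ be the set of Radon measures $\mu\geq\frac12\Leb$ on $\R$ that give mass at most $C_0$ to every open interval of length $3$. It is translation invariant, and compact in the vague topology. If $\nu$ has full support and no atoms, and $g\in\mathrm{Homeo}^+(\R)$, put
\[ Q_{\nu,g}(x,h)=\log\frac{\nu(gI)}{\nu(I)}\qquad(h\neq0), \]
where $I$ is the interval with endpoints $x$ and $x+h$. This is a continuous function of $(\nu,g,x,h)$. It is the logarithm of a difference quotient of $g$ in the coordinate $\zeta_\nu(x)=\int_0^xd\nu$.

Given a sequence $d_j$ decreasing to $0$, let $H_j=\{h:d_{j+1}\leq|h|\leq d_j\}$. A function $f$ on $\R\setminus\{0\}$ is \textit{$(\varepsilon,n)$-irregular} if at least one of the following holds:
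\begin{itemize}
\item there are indices $j_1\leq j_1'<j_2\leq j_2'<\dots<j_n\leq j_n'$ and points $h_i\in H_{j_i}$, $h_i'\in H_{j_i'}$ with $|f(h_i)-f(h_i')|>\varepsilon$ for all $i$;
\item there are $n$ indices $j$ such that $|f|>n$ at some point of $H_j$.
\end{itemize}
This is an open condition for pointwise convergence. If for every $i\geq1$ there is $n_i$ such that $f$ is not $(1/i,n_i)$-irregular, then $f$ has a limit at $0$, of absolute value at most $n_1$.

\begin{proposition}\label{p:spread}
There is a continuous map $S$, commuting with translations, from $\mathcal M$ to the Radon measures with full support and no atoms, with the following property. For every $L\geq1$ there are a sequence $(d_j)$ and constants $C(\varepsilon)$ such that, whenever $g\in\mathrm{Homeo}^+(\R)$ is $L$-bilipschitz and $\mu\in\mathcal M$ satisfies $L^{-1}\mu\leq g^*\mu\leq L\mu$, we have
\[ \mu\{x\in I_0:\ Q_{S\mu,g}(x,\cdot)\text{ is $(\varepsilon,n)$-irregular}\}\leq C(\varepsilon)/n \]
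for all $0<\varepsilon\leq1$, all $n\geq1$ and all intervals $I_0$ of length $1$.
\end{proposition}

The point is that the exceptional set is measured with $\mu$, which may have atoms, rather than with $S\mu$.

Let $\mathcal K$ be the compact convex set of sequences $\kappa=(\kappa_n)_{n\in\Z}$, where $\kappa_n$ is a probability measure on $[n,n+1]$. The next lemma is a version of Levin's argument.

\begin{lemma}\label{l:levin}
Let $\mathcal B\subset\mathcal K\times\R$ be open, with slices $\mathcal B_\kappa\subset\R$. If $\kappa_n(\mathcal B_\kappa)<1$ for all $\kappa$ and $n$, then some slice is empty.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there are finitely many points $x_i$ and a continuous partition of unity $(f_i)$ on $\mathcal K$ such that $x_i\in\mathcal B_\kappa$ whenever $f_i(\kappa)>0$. By the Schauder--Tychonoff theorem, the map
\[ \kappa\longmapsto\Big(\kappa_n+\sum_{i:\,\lfloor x_i\rfloor=n}f_i(\kappa)\,(\mathrm{Dirac}_{x_i}-\kappa_n)\Big)_{n\in\Z} \]
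has a fixed point $\kappa$. Choose $i$ with $f_i(\kappa)>0$ and let $n=\lfloor x_i\rfloor$. Then $\kappa_n$ is a convex combination of Dirac masses at points of $\mathcal B_\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{l:core}
Let $G$ be countable and let $\Delta:G\to[0,\infty)$ be symmetric and subadditive. There are $c>0$ and a compact $\Phi$-invariant set $X_0$ of differentiable representations with the following property. Every action with $|g(x)-x|\leq\Delta(g)$ for all $g$ and $x$ is conjugated into $X_0$ by an increasing homeomorphism $\zeta$ such that $\zeta(x+1)-\zeta(x)\geq c$ for all $x$.
\end{lemma}

\begin{proof}
All constants below depend only on $G$ and $\Delta$. Take a symmetric probability $w_0$ on $G$ with full support and $\sum w_0(g)\Delta(g)<\infty$. Put $w=\sum_{n\geq0}2^{-n-1}w_0^{*n}$ and $L_g=2/w_0(g)$. Then $w(1)\geq\frac12$, $\sum w(g)\Delta(g)<\infty$, and $w(gf)\leq L_gw(f)$. As in \cite{DKN,Deroin}, every measure of the form $\mu=\sum_fw(f)f_*\lambda$ therefore satisfies
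\begin{equation}\label{e:qi}
L_g^{-1}\mu\leq g^*\mu\leq L_g\,\mu .
\end{equation}
For $\lambda=\Leb$, this measure has no atoms, dominates $\frac12\Leb$, and gives bounded mass to the intervals of length $1$. We use it as a first change of coordinate. We may thus assume that, for some constant $C$,
\begin{equation}\label{e:base}
\text{every $g$ is $L_g$-bilipschitz and }\ |g(x)-x|\leq C(1+\Delta(g)).
\end{equation}

For $\kappa\in\mathcal K$ put
\[ \mu_\kappa=\sum_{f\in G}w(f)\,f_*\Big(\Leb+\sum_n\kappa_n\Big). \]
For a suitable $C_0$, this is a continuous map from $\mathcal K$ to $\mathcal M$. The measure $\mu_\kappa$ satisfies \eqref{e:qi} and $\mu_\kappa\geq\kappa_n/2$. For each $g$, take the sequence $(d_j)$ and the constants $C_g(\varepsilon)$ given by Proposition \ref{p:spread} for $L=L_g$. Choose integers $n(g,i)$ with
\[ \sum_{g\in G}\sum_{i\geq1}\frac{C_g(1/i)}{n(g,i)}<\frac12 . \]
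Say that $x$ is \textit{bad} for $\mu$ if $Q_{S\mu,g}(x,\cdot)$ is $(1/i,n(g,i))$-irregular for some $g$ and $i$. The set of $(\kappa,x)$ such that $x$ is bad for $\mu_\kappa$ satisfies the hypothesis of Lemma \ref{l:levin}. Hence some $\mu_\kappa$ has no bad point.

Now consider all the pairs $(\rho,\mu)$ without bad point, where $\rho$ satisfies \eqref{e:base} and $\mu\in\mathcal M$. They form a translation invariant set, which is compact by the Arzel\`a--Ascoli theorem and the openness of irregularity. Let $X_0$ be its image under the continuous map $(\rho,\mu)\mapsto\zeta_{S\mu}\circ\rho\circ\zeta_{S\mu}^{-1}$. By compactness of $\mathcal M$, the $S\mu$-masses of the intervals of a given length are bounded below uniformly. So each $\zeta_{S\mu}$ is a homeomorphism of $\R$, the set $X_0$ is compact and $\Phi$-invariant, and we obtain the constant $c$. In each element of $X_0$, the map $g$ is differentiable everywhere, with $|\log g'|\leq n(g,1)$. It is bilipschitz by the mean value theorem.
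\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal G$ be a finite symmetric generating set. For an action without global fixed point, the homeomorphism $x\mapsto\max_{g\in\mathcal G}g(x)$ moves every point to the right. After a conjugacy it is $\tau_1$, and then $|g(x)-x|$ is at most the word length $\Delta(g)$. Apply Lemma \ref{l:core}, and let $X$ be the set of $\rho\in X_0$ such that $\max_{g\in\mathcal G}\rho(g)(x)\geq x+c$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:countable}]
Enumerating $G$, we construct an increasing sequence $(x_n)_{n\in\Z}$, unbounded in both directions, such that each $g$ satisfies $g(x_n)\in[x_{n-1},x_{n+1}]$ for all but finitely many $n$. After a conjugacy sending $x_n$ to $n$, the numbers $\Delta(g)=\sup_x|g(x)-x|$ are finite, and Lemma \ref{l:core} applies.

For the circle, run the proof of Lemma \ref{l:core} with the group of all lifts to $\R$. The first measure is $\Z$-periodic, and we normalize it to have mass $1$ per period. We then use only the periodic sequences $\kappa$. The measures $\mu_\kappa$ and $S\mu_\kappa$ and the sets of bad points are periodic, and Lemma \ref{l:levin} holds, with the same proof, for the single factor $\kappa_0$ and the interval $[0,1]$. The resulting conjugacy descends to the circle. An action on a compact interval is an action on the circle with a fixed point.
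\end{proof}

\section{Spreading the atoms of a measure}\label{s:spread}

We construct $S\mu$ as the limit of the measures
\[ \nu_k=\Psi_k\,\mu,\qquad\Psi_k=\psi_{10}\psi_{11}\cdots\psi_k,\qquad\Psi_9=1, \]
where each $\psi_k$ is a positive function depending on $\mu$. Stage $k$ finds the places where $\mu$ looks like an atom over a long range of scales. It moves a little of this mass to both sides, so that every part of the range carries at least a prescribed share. A bilipschitz map hardly changes logarithmic scales, so it will almost respect the construction.

For $k\geq10$ put
\[ \eta_k=\frac1{k\log k},\quad\gamma_k=\frac1{\log(1/\eta_k)},\quad\beta_k=\gamma_k\eta_k,\quad M_k=\lceil\beta_k^{-2/\gamma_k}\rceil,\quad\delta_k=\frac{\beta_k^2}{2^kM_k}. \]
The atoms will disappear because $\sum\eta_k=\infty$, and the errors will be harmless because $\sum\beta_k<\infty$.

Suppose that $\Psi_{k-1}$ has been defined, and that $\log\Psi_{k-1}$ is bounded and uniformly continuous, uniformly in $\mu\in\mathcal M$. Choose $\ell_k>0$ so that, for all $\mu$,
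\begin{equation}\label{e:flat}
\log\Psi_{k-1}\text{ varies by at most $\delta_k$ on intervals of length }k\ell_k.
\end{equation}
We take $\ell_{10}=1/10$, and $\ell_k\leq r_{k-1}(8)$ for $k>10$, where
\[ m_k=\frac{\eta_k^2}{1+\sup_{\mu,y}\Psi_{k-1}(y)},\qquad T_k=\frac{k(M_k+1)}{\delta_km_k},\qquad r_k(s)=\frac{m_k\ell_k}{200\,C_0}\,e^{-T_ks}. \]
None of these numbers depends on $\mu$. We omit the index $k$ when it is fixed.

\medskip\noindent\textit{Clusters.} Let $\langle t\rangle=\min(1,\max(0,t))$, and define $s(z,y)\in(-\infty,\infty]$ by $|y-z|=r(s(z,y))$. Consider the inner and outer bumps
\[ \iota_z=\langle s(z,\cdot)-7\rangle,\qquad o_z=\langle s(z,\cdot)\rangle, \]
and put
\[ a(z)=\mu(\iota_z),\quad b(z)=\mu(o_z-\iota_z),\quad q=\frac{b+m}{a},\quad\chi=\langle2\gamma\log(1/q)-1\rangle . \]
Thus $\chi=1$ where $q\leq\eta$, and $\chi=0$ where $q\geq\sqrt\eta$. We have
\begin{equation}\label{e:sep}
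q(z)<1,\ q(z')<1\quad\Longrightarrow\quad|z-z'|\leq2r(7)\ \text{ or }\ |z-z'|>r(1)/2,
\end{equation}
since otherwise $a(z)>b(z)\geq a(z')>b(z')\geq a(z)$. So the set $\{\chi>0\}$ splits into \textit{clusters} of diameter at most $2r(7)$, at distance at least $r(1)/2$ from each other.

The \textit{center} $z_0$ of a cluster is its barycenter for the measure $\chi(z)dz$. Its \textit{strength} is $A=\eta\max\chi a$, the maximum being taken over the cluster. Its two \textit{wings} are the intervals $\{r(4)\leq\pm(y-z_0)\leq r(3)\}$. On either wing consider the functions
\[ \varphi_i(y)=\max\big(0,\,1-|(M+1)(s(z_0,y)-3)-i|\big),\qquad1\leq i\leq M, \]
extended by $0$ outside this wing. A \textit{block} is a set $E$ of consecutive indices. We write
\[ \varphi_E=\sum_{i\in E}\varphi_i,\qquad|E|=\#E/M,\qquad F(E)=|E|^{1+\gamma}. \]
For $u\in[0,\infty)^M$ and $t\geq0$, let $\mathcal E(u,t)$ be the set of maximal blocks contained in $\{i:u_i>t\}$, and put
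\[ U=\sum_iu_i\varphi_i=\int_0^\infty\sum_{E\in\mathcal E(u,t)}\varphi_E\,dt,\qquad\widehat F(u)=\int_0^\infty\sum_{E\in\mathcal E(u,t)}F(E)\,dt . \]
Note that $\widehat F(u)\leq\max_iu_i$.

\begin{lemma}\label{l:fill}
There is $u\in[0,1)^M$, depending continuously on $(\mu,z_0,A)$, such that $\psi=1/(1-U)$ satisfies
\begin{equation}\label{e:floor}
\mu(\psi\varphi_E)\geq AF(E)\quad\text{for every block }E,
\end{equation}
with equality if $E\in\mathcal E(u,t)$ for some $t\geq0$. Moreover $\mu(\psi-1)=A\widehat F(u)$, and $u=0$ if $A$ is smaller than a positive constant depending on $k$.
\end{lemma}

\begin{proof}
By convexity of $t^{1+\gamma}$, the increase of $\widehat F(1_J)$ caused by adding a given index to a set $J$ is a nondecreasing function of $J$. So $J\mapsto\widehat F(1_J)$ is supermodular, and its Lov\'asz extension $\widehat F$ is concave \cite{Lovasz}. Being homogeneous, $\widehat F$ is also superadditive.

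The function $\mu(\log(1-U))+A\widehat F(u)$ is upper semicontinuous on $[0,1]^M$, and strictly concave where it is finite. Let $u$ be its unique maximizer. Comparing with $tu$ and letting $t\uparrow1$, we get
\[ \mu\Big(\frac U{1-U}\Big)\leq A\widehat F(u)\leq A\max_iu_i . \]
Now $A\leq C_0$, $\mu\geq\frac12\Leb$, and $U$ has a Lipschitz constant depending only on $k$. Hence $\max u_i$ is bounded away from $1$ uniformly, and $u=0$ for small $A$. Continuity then follows from uniqueness.

Varying $u$ in the direction $1_E$ and using superadditivity gives \eqref{e:floor}. If $E\in\mathcal E(u,t)$, then $\widehat F(u-\varepsilon1_E)=\widehat F(u)-\varepsilon F(E)$ for small $\varepsilon>0$, which gives the opposite inequality. Integrating these equalities in $t$ gives $\mu(\psi U)=A\widehat F(u)$, and $\psi U=\psi-1$.
\end{proof}

Let $u^\pm$ and $U^\pm$ correspond to the two wings of a cluster, and put
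\[ p=A\big(\widehat F(u^+)+\widehat F(u^-)\big),\qquad\theta=\langle s(z_0,\cdot)-5\rangle . \]
For $z$ in the cluster we have $\theta=1$ on the support of $\iota_z$, so $p\leq2A\leq2\eta\mu(\theta)$. Define
\[ \psi_k=\frac1{1-U^\pm}\ \text{ on the wings},\qquad\psi_k=1-\frac{p\,\theta}{\mu(\theta)}\ \text{ on the support of }\theta \]
for every cluster, and $\psi_k=1$ elsewhere. Then $\psi_k\geq1-2\eta$. The function $\psi_k-1$ is supported in the \textit{active intervals} $[z_0-r(3),z_0+r(3)]$, and has $\mu$-integral $0$ on each of them.

The function $\psi_k(y)$ is continuous in $(\mu,y)$. Indeed, $\chi$ and $a$ are jointly continuous. By \eqref{e:sep}, a cluster persists under a small change of $\mu$, with nearby center and strength. The new clusters in a given bounded set have small strength, so they have no effect. Since $\mathcal M$ is compact and the construction commutes with translations, $\log\psi_k$ is bounded and uniformly continuous, uniformly in $\mu$. This completes the induction.

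We will cut the line at points outside the sets
\[ W_k=\{y:\ \mu([y-r_k(0),y+r_k(0)])>m_k\}. \]
The set $W_k$ contains the $r_k(1)$-neighborhood of $\{q<1\}$, hence all the active intervals of stage $k$. By Fubini's theorem it meets each interval $I_0$ of length $1$ in Lebesgue measure at most $2r_k(0)C_0/m_k=\ell_k/100$. Therefore
\begin{equation}\label{e:W}
\Leb\Big(I_0\cap\bigcup_{j\geq k}W_j\Big)\leq\ell_k/50 .
\end{equation}

\begin{lemma}
The measures $\nu_k$ converge to a measure $\nu=S\mu$, which depends continuously on $\mu$, has full support and has no atoms.
\end{lemma}

\begin{proof}
By \eqref{e:flat}, stage $k$ multiplies the mass of each of its active intervals by a factor in $[e^{-\delta_k},e^{\delta_k}]$, and it changes nothing elsewhere. So the $\nu_k$-masses of the intervals of length $1$ are uniformly bounded. Both $\delta_k$ and $r_k(0)$ decrease at least geometrically. Hence, for a Lipschitz function $0\leq f\leq1$ supported in such an interval,
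\begin{equation}\label{e:cauchy}
|\nu_j(f)-\nu_k(f)|=O\big(\delta_{k+1}+r_{k+1}(0)\,\mathrm{Lip}(f)\big)\qquad(j>k),
\end{equation}
uniformly in $\mu$. This gives convergence and continuity. By \eqref{e:W}, every open interval contains a nondegenerate compact interval $J$ with endpoints outside $\bigcup_{j\geq k}W_j$, for some $k$. Then $\nu(J)\geq e^{-2\delta_k}\nu_{k-1}(J)>0$.

Suppose that $\nu(\{x\})=2v>0$. Put $v_k=\nu_k(\iota_x)$, where $\iota_x$ is the bump of stage $k$. Its Lipschitz constant is at most $1/(T_kr_k(8))$, so $v_k\geq v$ for large $k$ by \eqref{e:cauchy}.

If the support of $\iota_x$ meets a wing, let $z$ maximize $\chi a$ on the corresponding cluster. Then $\mu(\psi_k\iota_x)\leq b(z)+2A\leq3\sqrt\eta\,a(z)$, and so $v_k=O(\sqrt{\eta_k})$ by \eqref{e:flat}. For large $k$ this is impossible. Hence $\psi_k\leq1$ on the support of $\iota_x$, so $v\leq a(x)\sup\Psi_{k-1}$, and $m\leq\eta a(x)/2$ for large $k$. We claim that
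\[ \mu(\psi_k\iota_x)\leq(1-\eta/3)\,\mu(o_x). \]
This is clear if $b(x)\geq\eta a(x)/2$. Otherwise $q(x)\leq\eta$, so $x$ lies in a cluster of strength $A\geq\eta a(x)$. By \eqref{e:floor}, $p\geq2A-b(x)\geq\eta a(x)$, while $\mu(\theta)\leq2a(x)$. So $\psi_k\leq1-\eta/2$ on the support of $\iota_x$, which proves the claim.

The outer bump of stage $k$ is bounded by the inner bump of stage $k-1$. With \eqref{e:flat} we get $v_k\leq e^{\delta_k}(1-\eta_k/3)v_{k-1}$ for large $k$. Thus $v_k\to0$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p:spread}}\label{s:proof}

Fix $L$, $g$, $\mu$ and $I_0$ as in the proposition, and put $\nu=S\mu$. A tilde denotes pull-back by $g$: thus $\tilde\mu=g^*\mu$, $\tilde\nu=g^*\nu$, $\tilde a=a\circ g$, and so on. From now on, the implied constants depend only on $L$ and $C_0$. We consider only stages $k\geq k_0$, where $k_0\geq L$ is large in terms of $L$ and $C_0$. We first compare $\tilde\nu$ with $\nu$ on the cells of a sequence of partitions, and then on arbitrary intervals.

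\medskip\noindent\textit{The partitions.} Since $|s(gz,gy)-s(z,y)|\leq(\log L)/T$, we have
\[ \tilde a(z)=\tilde\mu(\iota_z)+O(1/T),\qquad\tilde b(z)=\tilde\mu(o_z-\iota_z)+O(1/T), \]
and $1/T\leq\delta m$. At a point where $\chi>0$ or $\tilde\chi>0$, one of $a,\tilde a$ exceeds $m$. So at such a point the ratios $\tilde a/a$ and $(\tilde b+m)/(b+m)$ lie in $[1/(2L),2L]$, whence
\begin{equation}\label{e:chi}
q=O(\sqrt\eta),\qquad\tilde q=O(\sqrt\eta),\qquad|\chi-\tilde\chi|=O(\gamma).
\end{equation}
By \eqref{e:sep}, these points split into classes of diameter at most $2r(7)$, at distance at least $r(1)/2$ from each other. Each class is the union of at most one cluster and at most one $g$-preimage of a cluster.

Surround each class by a \textit{marked} interval, whose endpoints are at distance between $r(2)$ and $2r(2)$ from the class and lie outside $\bigcup_{j>k}W_j$. This is possible by \eqref{e:W}. The marked intervals are disjoint and contained in $W_k$. Their interiors contain all the active intervals of stage $k$ and their $g$-preimages.

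Let $\mathcal P_k$ be the partition of $\R$ into half-open intervals, called \textit{cells}, obtained by cutting at the following points:
\begin{itemize}
\item the endpoints of the cells of $\mathcal P_{k-1}$, if $k>k_0$;
\item the endpoints of the marked intervals of stage $k$;
\item one point outside $\bigcup_{j\geq k}W_j$ in each interval $[i\ell_k/2,(i+1)\ell_k/2)$, $i\in\Z$.
\end{itemize}
The cells have length at most $\ell_k$, and the marked intervals are cells. The number of endpoints in an interval of length $1$ is bounded in terms of $k$, and every endpoint $y$ satisfies
\begin{equation}\label{e:ends}
\mu([y-r_j(0),y+r_j(0)])\leq m_j\qquad\text{for all }j>k.
\end{equation}
In particular the endpoints are not atoms of $\mu$. The \textit{children} of $P\in\mathcal P_k$ are the cells of $\mathcal P_{k+1}$ contained in $P$. Put
\[ D(P)=\frac{\nu(P)}{\mu(P)},\qquad R(P)=\frac{\tilde\nu(P)}{\nu(P)} . \]

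No active interval of a stage $j\geq k$ contains an endpoint of $P$ or of $gP$. So \eqref{e:flat} gives $D(P)=(1+O(\delta_k))\Psi_{k-1}(y)$ for $y\in P$. Hence, for a child $P'$,
\begin{equation}\label{e:child}
D(P')/D(P)=(1+O(\delta_k))\,\psi_k(y)\qquad\text{for all }y\in P'.
\end{equation}
The same holds for $\tilde\nu$, $\tilde\mu$, $\tilde\Psi_{k-1}$ and $\tilde\psi_k$.

Let $\pi$ and $\tilde\pi$ be the restrictions of $\nu$ and $\tilde\nu$ to $P$, normalized to have mass $1$. Suppose that $P$ is marked. Let $A$ and $\tilde A$ be the strengths of the clusters in $P$ and in $gP$, a missing cluster having strength $0$. Put $\alpha=A/\mu(P)$ and $\tilde\alpha=\tilde A/\tilde\mu(P)$. For $z$ in the class we have $\iota_z\leq1_P\leq o_z$, so $a(z)\leq\mu(P)\leq(1+O(\sqrt\eta))a(z)$, and likewise with tildes. By \eqref{e:chi},
\[ \alpha,\tilde\alpha\leq\eta,\qquad|\alpha-\tilde\alpha|=O(\beta). \]
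If $P$ contains a cluster, then $\mu(\theta)=(1-O(\sqrt\eta))\mu(P)$, and for every nonempty block $E$ of either wing,
\begin{align}
\pi(\varphi_E)&\geq\alpha F(E)-O(\delta),\label{e:low}\\
\pi(\varphi_E)&\leq\alpha F(E)+O(\delta)\quad\text{if $E\in\mathcal E(u^\pm,t)$ for some $t\geq0$},\label{e:up}\\
\tilde\pi(\varphi_E)&\geq\alpha F(E)-O(\beta|E|).\label{e:tilde}
\end{align}
Indeed, $\varphi_E$ varies by at most $k(M+1)/T\leq\delta$ on intervals of length $k\ell_{k+1}$. So \eqref{e:low} and \eqref{e:up} follow from \eqref{e:child} and Lemma \ref{l:fill}. If $gP$ contains no cluster, then $\alpha=O(\beta)$ and \eqref{e:tilde} is trivial. Otherwise let $\tilde\varphi_E$ be the pull-back of the corresponding function for the cluster in $gP$. In the same way, $\tilde\pi(\tilde\varphi_E)\geq\tilde\alpha F(E)-O(\delta)$. The $g$-preimage of the center of that cluster is within $2r(7)$ of $z_0$, so $|\varphi_E-\tilde\varphi_E|\leq(M+1)\log(2L)/T=O(\delta)$. Since $\delta\leq\beta^2|E|$, this gives \eqref{e:tilde}.

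Part (a) of the next lemma is a form of the supermartingale property of log-optimal portfolios \cite{BC}. Part (c) says that where the density of $\nu$ has been raised, $\tilde\nu$ is bounded below on all subintervals.

\begin{lemma}\label{l:cells}
Let $P\in\mathcal P_k$.
\begin{enumerate}
\item[(a)] Summing over its children, $\sum\mu(P')R(P')\leq(1+O(\beta_k))\mu(P)R(P)$.
\item[(b)] Every child satisfies $D(P')\geq D(P)/2$. If $D(P')=(1-\beta_k-\sigma)D(P)$ with $\sigma>0$, then $P\setminus P'$ has two components, each of $\nu$-mass at least $\sigma\nu(P)/3$.
\item[(c)] Let $\lambda\geq D(P)$. There are disjoint intervals $B$, each a union of children with $D\geq\lambda/2$, and numbers $c_B\geq0$, such that
\[ \tilde\nu(J)\geq R(P)\,(\nu(J)-c_B)\quad\text{for every interval }J\subset B. \]
Moreover $\nu(Z)+\sum_Bc_B=O(\beta_k)\nu(P)$, where $Z$ is the union of the children with $D>(1+2\beta_k)\lambda$ that lie in no $B$.
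\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ contains no cluster, then $\psi_k=1$ on $P$ and everything follows from \eqref{e:child}, with no intervals $B$. So assume that $P$ contains a cluster.

(a) Since $\mu(P')R(P')=\tilde\nu(P')/D(P')$, it suffices by \eqref{e:child} to show that $\tilde\pi(1/\psi_k)\leq1+O(\beta)$. On $P$ we have
\[ 1/\psi_k\leq1-U^+-U^-+p/\mu(P)+O(\eta^{3/2}). \]
Integrating \eqref{e:tilde} over the level sets of $u^\pm$ gives $\tilde\pi(U^\pm)\geq\alpha\widehat F(u^\pm)-O(\beta)$. As $p/\mu(P)=\alpha(\widehat F(u^+)+\widehat F(u^-))$, the result follows.

(b) The first assertion follows from \eqref{e:child} and $\psi_k\geq1-2\eta$. If $\sigma>0$, then $\psi_k\leq1-\sigma-\beta/2$ on $P'$. So $P'$ lies between the two wings, and $\sigma+\beta/2\leq2A/\mu(\theta)\leq3\alpha$. By \eqref{e:low}, each wing has $\pi$-mass at least $\alpha-O(\delta)\geq\sigma/3$.

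(c) Put $t=\lambda/D(P)\geq1$. Let $E$ run over the blocks of $\mathcal E(u^\pm,1-1/t)$, so that $\sum|E|\leq2$. Let $B=B_E$ be the union of the children contained in the interval $\{\varphi_E=1\}$. There $\psi_k>t$, so these children have $D\geq\lambda/2$.

The choice of $M$ gives $|E|^\gamma/M\leq M^{-\gamma}|E|\leq\beta^2|E|$. If $i$ is the first or the last index of $E$, then \eqref{e:low} and \eqref{e:up} yield
\[ \pi(\varphi_i)\leq\alpha\big(F(E)-F(E\setminus\{i\})\big)+O(\delta)=O(\beta^2|E|). \]
On a child contained in $Z$ we have $\psi_k>(1+\beta)t$. Since $1/\psi_k\geq(1-\sum_E\varphi_E)/t$, we have $\sum_E\varphi_E>\beta/2$ on this child. The open sets $\{\varphi_E>0\}$ are disjoint, so a single $\varphi_E$ exceeds $\beta/2$ on the whole child. At some point of the child $\varphi_E<1$, and there $\varphi_E=\varphi_i$ for the first or last index $i$ of $E$. Thus $\varphi_i\geq\beta/4$ on the child. It follows that $\pi(Z)=O(\beta)$.

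For a block $E'\subset E$ we have $0\leq|E'||E|^\gamma-F(E')\leq\gamma|E|$, because $v(1-v^\gamma)\leq\gamma$ on $[0,1]$. Apply \eqref{e:up} to $E$, \eqref{e:low} to the at most two blocks that form $E\setminus E'$, and \eqref{e:tilde} to $E'$. We obtain
\[ \pi(\varphi_{E'})\leq\alpha|E'||E|^\gamma+O(\beta|E|),\qquad\tilde\pi(\varphi_{E'})\geq\alpha|E'||E|^\gamma-O(\beta|E|). \]
For an interval $J\subset B$ there are blocks $E'\subset E''\subset E$, with $E'$ possibly empty, such that $\varphi_{E'}\leq1_J\leq\varphi_{E''}$ and $\#(E''\setminus E')\leq4$. Hence $\tilde\pi(J)\geq\pi(J)-O(\beta|E|)$, and we may take $c_B=O(\beta|E|)\nu(P)$.
\end{proof}

The estimates \eqref{e:child}--\eqref{e:tilde} hold equally when $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$ are exchanged, the cluster in $gP$ replacing the cluster in $P$. So Lemma \ref{l:cells} and its consequences also hold after this exchange, for the same partitions, with $1/R$ in place of $R$.

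Let $P_k(x)$ be the cell of $\mathcal P_k$ containing $x$, and write $D_k(x)=D(P_k(x))$ and $R_k(x)=R(P_k(x))$. Let $\Omega$ be the union of the cells of $\mathcal P_{k_0}$ that meet $I_0$. From now on we consider only cells contained in $\Omega$. Let $N_\varepsilon(x)$ be the supremum of the numbers of pairs $n_1<n_1'\leq n_2<n_2'\leq\cdots$ such that $|\log R_{n_i}(x)-\log R_{n_i'}(x)|>\varepsilon$.

\begin{lemma}\label{l:doob}
The integral $\int_\Omega N_\varepsilon\,d\mu$ is bounded in terms of $\varepsilon$, $L$ and $C_0$. Moreover $\mu\{x\in\Omega:\sup_k|\log R_k(x)|>t\}=O(e^{-t})$.
\end{lemma}

\begin{proof}
Put $\Pi_k=\prod_{j\geq k}(1+C\beta_j)$, where $C$ is the constant of Lemma \ref{l:cells}(a). On $\Omega$, the sequence $\Pi_kR_k$ is a positive supermartingale for $\mu$, and $\Pi_k/R_k$ is one for $\tilde\mu$. Their initial integrals are $O(1)$, and $\mu\leq L\tilde\mu$. The maximal inequality gives the second assertion.

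By the upcrossing and maximal inequalities for positive supermartingales \cite{Neveu}, the number of crossings of an interval $[y,y']$ by either sequence has integral $O(1/(y'-y))$. Beyond an index depending only on $\varepsilon$, $L$ and $C_0$, we have $\log\Pi_k\leq\varepsilon/10$. From then on, each pair counted by $N_\varepsilon$ forces one of the two sequences to cross an interval $[e^{i\varepsilon/10},e^{(i+1)\varepsilon/10}]$ with $i\geq0$ an integer. Summing over $i$ gives the first assertion.
\end{proof}

\begin{lemma}\label{l:end}
There is $c>0$, depending only on $L$ and $C_0$, such that $\nu(J)\geq cD(P)\mu(J)$ for every cell $P$ and every interval $J\subset P$ sharing an endpoint with $P$.
\end{lemma}

\begin{proof}
Let $P\in\mathcal P_k$ and let $x$ be the other endpoint of $J$. We may assume that $x\in P$ and that $J$ is closed in $P$. Put $\sigma_n=\max(0,1-\beta_n-D_{n+1}(x)/D_n(x))\leq1/2$. Let $n^*\leq\infty$ be the first index with $\sum_{k\leq n<n^*}\sigma_n\geq1$. Since $D_{n+1}(x)\geq e^{-2(\beta_n+\sigma_n)}D_n(x)$, we have $D_n(x)\geq c_1D(P)$ for all finite $n$ with $k\leq n\leq n^*$, where $c_1>0$ is a constant. So the children of the cells $P_n(x)$, $k\leq n<n^*$, have $D\geq c_1D(P)/2$.

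If $n^*=\infty$, then $J\setminus\{x\}$ is a disjoint union of such children, and $\mu(\{x\})\leq\nu(P_n(x))/D_n(x)\to0$. If $n^*<\infty$, then $J\setminus P_{n^*}(x)$ is a disjoint union of such children, and Lemma \ref{l:cells}(b) takes care of the remaining part:
\[ \nu(J)\geq\sum_{k\leq n<n^*}\frac{\sigma_n}3\,\nu(P_n(x))\geq\frac13\,\nu(P_{n^*}(x))\geq\frac{c_1}3\,D(P)\,\mu(P_{n^*}(x)).\qedhere \]
\end{proof}

\noindent\textit{From cells to intervals.} Let $\omega_k$ be the supremum of the masses given by the measures of $S(\mathcal M)$ to the intervals of length $L\ell_k$. By compactness, $\omega_k\to0$. We use the following covering fact: a union of nondegenerate intervals is the union of countably many of them, and a finite family of intervals has a subfamily with the same union that covers no point more than twice.

\begin{lemma}\label{l:intervals}
Let $0<\varepsilon<1$ and $k_0\leq k<l$. Put
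\[ \Theta=\{x\in\Omega:\ R_n(x)<(1-\varepsilon)R_k(x)\text{ for some }k<n\leq l\}. \]
There is a set $Y$ with $\mu(Y)=O(1/\varepsilon)\big(\mu(\Theta)+\sum_{k\leq n<l}\beta_n\big)$ such that, for all $x\in\Omega\setminus Y$ and all compact intervals $I$ with $x\in I\subset P_k(x)$,
\[ \tilde\nu(I)\geq(1-\varepsilon)R_k(x)\big((1-\varepsilon)\nu(I)-2\omega_l\big). \]
\end{lemma}

\begin{proof}
Call a cell of $\mathcal P_n$, $k<n\leq l$, a \textit{drop} if the inequality defining $\Theta$ holds on it for the first time at the index $n$. The drops partition $\Theta$. For $\lambda\in2^\Z$ put $\lambda_n=\lambda\prod_{k\leq i<n}(1+2\beta_i)$, so that $\lambda\leq\lambda_n=O(\lambda)$. Apply Lemma \ref{l:cells}(c), with threshold $\lambda_n$, to each cell $P\in\mathcal P_n$ with $k\leq n<l$ and $D(P)\leq\lambda_n$. Let $\xi_\lambda$ be the sum of the following measures:
\begin{itemize}
\item the restrictions of $\nu$ to the resulting sets $Z$;
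\item a mass $c_B$ at each endpoint of each of the resulting intervals $B$;
\item the restrictions of $\nu$ to the drops $P\in\mathcal P_n$ with $D(P)\leq\lambda_n$.
\end{itemize}
A cell $P$ contributes only when $D(P)=O(\lambda)$, and the sum of $\nu(P)/\lambda$ over these values of $\lambda$ is $O(\mu(P))$. Hence
\[ \sum_{\lambda\in2^\Z}\frac{\xi_\lambda(\R)}\lambda=O\Big(\mu(\Theta)+\sum_{k\leq n<l}\beta_n\Big). \]
Let $V_\lambda$ be the union of the nondegenerate intervals $I$ with $\xi_\lambda(I)>\varepsilon\nu(I)$. Let $Y_\lambda$ be the union of the nondegenerate intervals $J\subset V_\lambda$ with $\nu(J)\geq c\lambda\mu(J)/8$, where $c$ comes from Lemma \ref{l:end}. The covering fact gives
\[ \mu(Y_\lambda)\leq\frac{16}{c\lambda}\,\nu(V_\lambda)\leq\frac{32}{c\varepsilon}\,\frac{\xi_\lambda(\R)}\lambda . \]
Let $Y$ be the union of $\Theta$, the sets $Y_\lambda$, and the endpoints of all the cells. It satisfies the required bound.

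Let $x$ and $I$ be as in the statement. If $I\subset P_l(x)$, the right-hand side is at most $0$. Otherwise let $n\in[k,l)$ be the last index with $I\subset P_n(x)$. Choose $\lambda\in2^\Z$ with
\[ \lambda/4\leq\max(D_n(x),D_{n+1}(x))<\lambda/2. \]
Whenever $I$ meets a child of $P_n(x)$, the intersection shares an endpoint with that child. Put $J=I\cap P_{n+1}(x)$ if $D_{n+1}(x)\geq D_n(x)$, and $J=I$ otherwise. In both cases $J$ is a nondegenerate interval containing $x$, and Lemmas \ref{l:end} and \ref{l:cells}(b) give $\nu(J)\geq c\lambda\mu(J)/8$. Since $x\notin Y_\lambda$, the interval $I$ is not contained in $V_\lambda$. Therefore
\begin{equation}\label{e:xi}
\xi_\lambda(I)\leq\varepsilon\nu(I).
\end{equation}

Declare the cell $P_n(x)$ to be \textit{live}. If $P\in\mathcal P_i$ is live and $i<l$, declare live those of its children that are not drops and lie neither in its set $Z$ nor in one of its intervals $B$. As $x\notin\Theta$, induction shows that every live cell $P\in\mathcal P_i$ has $D(P)\leq\lambda_i$ and $R(P)\geq(1-\varepsilon)R_k(x)$. This partitions $P_n(x)$ into pieces of three kinds: the intervals $B$ of live cells; sets $Z$ and drops, the restrictions of $\nu$ to which are summands of $\xi_\lambda$; and live cells of $\mathcal P_l$.

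None of these intervals $B$ contains $I$. For those of $P_n(x)$, this is because $D_{n+1}(x)<\lambda_n/2$. For the others, it is because $I$ lies in no cell of $\mathcal P_{n+1}$. So $I$ contains an endpoint of each $B$ that it meets. The corresponding numbers $c_B$, together with the $\nu$-masses of the intersections of $I$ with the pieces of the second kind, thus add up to at most $\xi_\lambda(I)$. Finally, at most two cells of $\mathcal P_l$ meet $I$ without being contained in it. Summing Lemma \ref{l:cells}(c) over the intervals $I\cap B$, and adding the live cells of $\mathcal P_l$ contained in $I$, we get
\[ \tilde\nu(I)\geq(1-\varepsilon)R_k(x)\big(\nu(I)-\xi_\lambda(I)-2\omega_l\big). \]
Now use \eqref{e:xi}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:spread}]
Starting with $k_1=k_0$ and $k_2=k_0+1$, choose in turn numbers $d_j$ decreasing to $0$ and increasing indices $k_j$ such that:
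\begin{itemize}
\item the set of points of $\Omega$ within $d_j$ of an endpoint of $\mathcal P_{k_j}$ has $\mu$-mass at most $2^{-j}$;
\item every measure of $S(\mathcal M)$ gives mass at least $2^j\omega_{k_{j+2}}$ to every interval of length $d_{j+1}/L$.
\end{itemize}
The first choice is possible by \eqref{e:ends}, and the second by compactness. Both can be made in terms of $L$ and $C_0$ alone.

Fix $0<\varepsilon\leq1$ and put $\varepsilon'=\varepsilon/20$. Apply Lemma \ref{l:intervals} with $\varepsilon'$, $k=k_j$ and $l=k_{j+2}$, and apply it again after exchanging $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$. Let $Y^j$ be the union of the two exceptional sets and of the set in the first item above. Each point belongs to at most $2N_{\varepsilon'}(x)$ of the sets $\Theta$ of either kind. So Lemma \ref{l:doob} and $\sum\beta_k<\infty$ show that $\sum_j\mu(Y^j)$ is bounded in terms of $\varepsilon$, $L$ and $C_0$.

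Call $j$ \textit{good} for $x\in\Omega$ if $2^{1-j}\leq\varepsilon'$ and $x\notin Y^j$. Let $N'(x)$ be the number of indices that are not good. Then $\int_\Omega N'\,d\mu$ is bounded in the same terms. If $j$ is good and $h\in H_j$, the interval with endpoints $x$ and $x+h$ lies in $P_{k_j}(x)$, and the two applications of Lemma \ref{l:intervals} give
\[ |Q_{\nu,g}(x,h)-\log R_{k_j}(x)|\leq-\log\big((1-\varepsilon')(1-2\varepsilon')\big)\leq\varepsilon/3 . \]
Consequently, if $Q_{\nu,g}(x,\cdot)$ is $(\varepsilon,n)$-irregular, then
\[ N'(x)+N_{\varepsilon/3}(x)\geq n\qquad\text{or}\qquad\sup_k|\log R_k(x)|>n-1 . \]
By Markov's inequality and Lemma \ref{l:doob}, the set of such points has $\mu$-mass at most $C(\varepsilon)/n$.
\end{proof}

\section{The derivatives need not be approximately continuous}

A bounded measurable function $f$ is \textit{approximately continuous} at $x$ if the average of $|f-f(x)|$ over $[x-h,x+h]$ tends to $0$ with $h$. If this holds everywhere, $f$ is the derivative of its primitive. So approximate continuity of the derivatives lies between the conclusion of Theorem \ref{t:main} and class $C^1$.

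\begin{proposition}
There is an action of a finitely generated group on the real line, without global fixed point, none of whose differentiable conjugates has all its derivatives approximately continuous.
\end{proposition}

\begin{proof}
Take a finitely generated group $\Gamma$ of lifts of circle homeomorphisms that preserves no probability measure on the circle, for instance a lift of a Schottky group. Transport its action from $\R$ to $(0,1)$, extend it by the identity, and add the translation $\tau_1$.

In a differentiable conjugate, $\Gamma$ is the identity outside a bounded interval, which we may write $(0,b)$. Hence $g'(0)=1$ for all $g\in\Gamma$. Let $\lambda_h$ be the normalized Lebesgue measure on $(0,h)$. If every $g'$ is approximately continuous at $0$, then $g^*\lambda_h-\lambda_h$ tends to $0$ in total variation as $h\to0$. Push the measures $\lambda_h$ to the circle by the equivariant covering map defined on $(0,b)$. Any limit point is a $\Gamma$-invariant probability measure, a contradiction.
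\end{proof}

\end{document}
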